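\documentclass[amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Einstein--Cartan Cosmologies: Spin Averaging and the Threshold for a Bounce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bounce of Einstein--Cartan cosmology rests on an averaging rule which keeps the square of the spin density and discards the terms linear in it. We derive the average from the field equations of a Weyssenhoff fluid, for all non-degenerate Lagrangians quadratic in torsion, parity violating ones included. The rule turns out to be incomplete: the linear terms generate a small-scale gravitational field whose energy is as large as the torsion term. Spin contributes $-\kappa(\lambda-f)s^2/4$ to the density and pressure, where $\lambda$ is fixed by the Lagrangian and $f\in[0,1]$ is the fraction of the spin fluctuations transverse to their wave vector. A flat universe without gravitational radiation bounces if and only if $\lambda>f$, and exact solutions realize every $f$. The Einstein--Cartan Lagrangian, $\lambda=1$, is marginal. Randomly oriented spins give one third of the customary repulsion, and helically ordered spins give none. Lagrangians with $\lambda>1$ give a bounce for every $f$.
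\end{abstract}

\keywords{Torsion, Einstein-Cartan, Spin Fluid, Averaging, Bounce}
\maketitle

\section{Introduction}

General Relativity describes the expanding universe with great accuracy, but traced backwards this description ends in a singularity. Einstein--Cartan theory is one of the most economical remedies. It adds no propagating field. The connection acquires torsion, torsion is tied algebraically to spin, and the resulting contact interaction can be repulsive at high density \cite{Hehl}. The first non-singular models had aligned spins \cite{Kopczynski,Trautman}. Hehl, von der Heyde and Kerlick \cite{HHK} argued that alignment is unnecessary. For random orientations the terms linear in the spin density average to zero, while its square $s^2$ does not. Density and pressure are then lowered by $\kappa s^2/4$, and the universe bounces. This rule underlies the later literature \cite{Gasperini,BHL2,Poplawski} and remains in use \cite{Izaurieta,Battista}.

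Bravo Medina, Batic and Nowakowski \cite{BBN} replaced the Ricci scalar by a three-parameter combination of torsion invariants and found further models with a bounce and an accelerated phase. They stressed that their results depend on the averaging of the spin, compared two prescriptions \cite{Gasperini,Berredo}, and left the parity violating invariants open. Vashistha, Gannouji and Ganguly \cite{VGG} have since eliminated the torsion for all five quadratic invariants in a study of neutron stars. In these works the average is postulated, and it involves only moments of the spin at a single point.

Here we derive the average. A simple estimate shows why this matters. If the spin varies over a length $\ell$, the linear term in the energy-momentum tensor has zero mean but size $s/\ell$. It produces a metric perturbation of size $\kappa s\ell$, whose gradient $\kappa s$ does not decrease with $\ell$. The energy of this field is of order $\kappa s^2$, like the torsion term. We compute it without any assumption of symmetry, and find that the first Friedmann equation becomes
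\begin{equation}\label{main}
3H^2=\kappa\Big[\rho-\frac{\kappa}{4}(\lambda-f)s^2\Big].
\end{equation}
The constant $\lambda$ depends on the Lagrangian. The number $f$ is the transverse fraction of the spin fluctuations, a two-point quantity. The customary equation is the case $\lambda=1$, $f=0$, whereas random orientations have $f=2/3$. We obtain (\ref{main}) in three independent ways: as the general short-wavelength limit of the field equations, from exact solutions valid at every wavelength, and from the constraint equations with an arbitrary periodic spin pattern. The exact solutions include an unpolarized Einstein--Cartan universe which is singular however large the spin density is.

Several ingredients are known. O'Connell \cite{OConnell} pointed out that Einstein's theory already contains a spin-spin contact interaction of the same order as the one due to torsion. The split of a dipolar energy into longitudinal and transverse parts is familiar from magnetostatics. Short-wavelength limits of the Einstein equations go back to Isaacson and Burnett \cite{Isaacson,Burnett}, and we follow Huneau and Luk \cite{HuneauLuk} in describing them by defect measures. Green and Wald \cite{GreenWald} showed that the backreaction is traceless when matter obeys the weak energy condition. The term of size $s/\ell$ violates that condition, and our result is not traceless. To our knowledge the averaged equation (\ref{averaged}), the threshold $\lambda>f$ and the layered solutions which attain it are new.

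Section II fixes the conventions and the meaning of an average. Section III gives the Lagrangian and the equations of motion, which are averaged in Section IV. Section V is devoted to cosmology. In Section VI we evaluate the threshold for particular Lagrangians and compare with earlier prescriptions. We conclude in Section VII. Two algebraic computations are given in the appendices.

\section{Conventions and Identities}

\subsection{Conventions}

We use the signature $(-,+,+,+)$ and $\kappa=8\pi G$. The contortion $K_{\mu\nu\alpha}=-K_{\nu\mu\alpha}$ is defined by $\nabla_\alpha V_\mu=\mathring\nabla_\alpha V_\mu-K_{\mu\nu\alpha}V^\nu$, where a circle marks objects built from the Christoffel connection.

The fluid has four-velocity $u$, particle density $n$, and
\begin{equation}
\rho\propto n^{1+w},\qquad p=w\rho,\qquad 0\le w<1 .
\end{equation}
Its spin density obeys the Frenkel condition $s_{\mu\nu}u^\nu=0$. In the rest frame $s_{il}=\epsilon_{ilm}s_m$ defines a vector $\mathbf s$, and
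\begin{equation}
s^2=|\mathbf s|^2=\tfrac12s_{\mu\nu}s^{\mu\nu}=\sigma^2n^2,
\end{equation}
with $\sigma>0$ the constant spin per particle. The scalar $s^2$ is normalized as in \cite{BBN}. Up to sign, our tensor $s_{\mu\nu}$ is twice that of \cite{BBN,BHL1}.

\subsection{Averages}

By an average we mean a weak limit as the scale of the fluctuations tends to zero. We need the following results of Tartar and G\'erard \cite{Tartar,Gerard}. Let $U_j$ be real vector-valued functions on an open set $\mathcal O\subset\mathbb R^4$, locally bounded uniformly in $j$ and converging weakly to zero. For a subsequence there is a non-negative Hermitian matrix of measures $\mu^{AB}$ on $\mathcal O\times S^3$ such that
\begin{equation}
\lim_{j\to\infty}\int\widehat{\varphi U_j^A}\;\overline{\widehat{\varphi U_j^B}}\;\chi(k/|k|)\,d^4k=\int\varphi^2\chi\,d\mu^{AB}
\end{equation}
for real test functions $\varphi$ and continuous $\chi$. This H-measure is the limiting power spectrum at position $x$ in direction $k$.

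Differential equations restrict $\mu$. Let $L^\alpha(x)$ be real continuous matrices. If $\partial_\alpha(L^\alpha U_j)$ is relatively compact in $H^{-1}_{\rm loc}$, then $k_\alpha L^\alpha\mu=0$. The hypothesis holds whenever $\partial_\alpha(L^\alpha U_j+e_j^\alpha)$ is locally bounded for some $e_j$ tending locally uniformly to zero. Likewise $L\mu=0$ if $L(x)U_j\to0$ locally uniformly. We call a real vector an \emph{admissible amplitude} at $(x,k)$ if it is annihilated by all such matrices.

For a bounded family $F_{AB}(x,k)$ of real quadratic forms, define the bounded function $\langle F\rangle(x)$ by
\begin{equation}
\int\varphi\,\langle F\rangle\,d^4x=\int\varphi\,F_{AB}\,d\mu^{AB}.
\end{equation}
If $F$ is continuous and independent of $k$, then $\langle F\rangle$ is the weak limit of $F(U_j)$. The real part of the density of $\mu$ with respect to $\tr\mu$ is a non-negative matrix whose range consists of admissible amplitudes. Hence $\langle F\rangle$ depends only on the values of $F$ on admissible amplitudes, and it is non-negative if they are.

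\section{Lagrangian and Equations of Motion}

We couple the variational Weyssenhoff fluid \cite{OK} to the general Lagrangian quadratic in torsion,
\begin{equation}\label{lagrangian}
\mathcal L=\sqrt{-g}\,\Big[\frac1{2\kappa}\big(\mathring R+Q\big)-\rho(n)+n\sigma\,u^\alpha e_2^\mu\nabla_\alpha e_{1\mu}\Big].
\end{equation}
Particle number is conserved, $u,e_1,e_2$ are orthonormal, and $s_{\mu\nu}=2n\sigma e_{1[\mu}e_{2\nu]}$. Split the contortion into its tensor, vector and axial parts, and let $\star$ be the dual on its first two indices. Then
\begin{equation}\label{Q}
Q=\tfrac12K_{\rm t}\cdot(c_{\rm t}+d_{\rm t}\star)K_{\rm t}-c_{\rm v}K_{\rm v}\cdot K_{\rm v}-c_{\rm a}K_{\rm a}\cdot K_{\rm a}-2d\,K_{\rm a}\cdot\star K_{\rm v},
\end{equation}
where the dot denotes full contraction. Einstein--Cartan theory has $c_{\rm t}=c_{\rm v}=c_{\rm a}=1$ and $d_{\rm t}=d=0$. The last two coefficients violate parity.

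We assume that $Q$ is non-degenerate, $(c_{\rm t}^2+d_{\rm t}^2)(c_{\rm a}c_{\rm v}+d^2)\ne0$. The contortion can then be eliminated by its own equation. As shown in Appendix A, this replaces the terms containing $K$ by $\sqrt{-g}\,\lambda\kappa s^2/4$, where
\begin{equation}\label{lambda}
\lambda=\frac43\,\frac{c_{\rm t}}{c_{\rm t}^2+d_{\rm t}^2}-\frac13\,\frac{c_{\rm v}}{c_{\rm a}c_{\rm v}+d^2}.
\end{equation}
This agrees with the coefficient $C=-\lambda/2$ of \cite{VGG}. Only the Christoffel connection appears from now on, so we drop the circles.

Since $s^2=\sigma^2n^2$, the reduced action coincides with the reduced Einstein--Cartan action for the internal energy $\rho-(\lambda-1)\kappa\sigma^2n^2/4$. The pressure $p=n\rho'-\rho$ is shifted by the same amount. We can therefore take over the equations of Obukhov and Korotky \cite{OK}, displayed as Eqs.~(23)--(27) of \cite{BHL1}. In our conventions they become
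\begin{align}
&R_{\mu\nu}=\kappa\Big[\big(\rho+p-\tfrac12\lambda\kappa s^2\big)u_\mu u_\nu+\tfrac12(\rho-p)g_{\mu\nu}+u_{(\mu}q_{\nu)}+\nabla_\alpha Y^\alpha{}_{\mu\nu}\Big],\label{einstein}\\
&\nabla_\alpha(u^\alpha s_{\mu\nu})=2q_{[\mu}u_{\nu]},\qquad\nabla_\alpha(nu^\alpha)=0,\label{spin}
\end{align}
with
\begin{equation}
Y^\alpha{}_{\mu\nu}=u_{(\mu}s_{\nu)}{}^\alpha,\qquad q_\mu=s_{\mu\alpha}\dot u^\alpha,\qquad\dot u^\alpha=u^\beta\nabla_\beta u^\alpha .
\end{equation}
Momentum balance follows from the Bianchi identity. No average has been taken, and the customary rule consists in deleting the last two terms of (\ref{einstein}).

These equations make sense as distributions when $g$ and $u$ are locally Lipschitz and $n$ and $s_{\mu\nu}$ are locally bounded. We admit such solutions, so that sharp boundaries between spin domains are included.

\section{Averaging of the Field Equations}

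\subsection{The Limit}

Consider solutions $(g_j,u_j,n_j,s_j)$ of (\ref{einstein}) and (\ref{spin}) such that, on compact sets,
\begin{itemize}
\item[(i)] $g_j$ and $u_j$ converge uniformly to a smooth Lorentzian metric $g$ and a smooth field $u$;
\item[(ii)] $\partial g_j$, $\partial u_j$ and $n_j$ are bounded uniformly in $j$;
\item[(iii)] $s_j$ converges weakly to zero.
\end{itemize}
The first two conditions are of Burnett's type. The third says that the fluid is unpolarized. Let $\nabla$ now be the connection of $g$. We pass to a subsequence for which $\rho_j$ and $p_j$ have weak limits $\bar\rho$ and $\bar p$, and for which
\begin{equation}
U_j=\big(\nabla(g_j-g),\ \nabla(u_j-u),\ s_j\big)
\end{equation}
has an H-measure.

Let $C^\alpha_{\mu\nu}$ be the difference of the Christoffel symbols of $g_j$ and $g$, and put $C_\mu=C^\alpha_{\alpha\mu}$. Equation (\ref{einstein}) is exactly
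\begin{equation}\label{split}
R_{\mu\nu}[g]+\nabla_\alpha\big(C^\alpha_{\mu\nu}-\delta^\alpha_\nu C_\mu-\kappa Y^\alpha{}_{\mu\nu}\big)=\kappa\big[(\rho+p)u_\mu u_\nu+\tfrac12(\rho-p)g_{\mu\nu}\big]_j+N_{\mu\nu},
\end{equation}
where $Y$ and $N$ are built from the $j$-th solution and
\begin{align}
N_{\mu\nu}&=-\tfrac12\lambda\kappa^2s^2u_\mu u_\nu+\kappa u_{(\mu}q_{\nu)}+\kappa B_{\mu\nu}-E_{\mu\nu},\label{N}\\
B_{\mu\nu}&=C_\alpha Y^\alpha{}_{\mu\nu}-2C^\beta_{\alpha(\mu}Y^\alpha{}_{\nu)\beta},\qquad
E_{\mu\nu}=C_\alpha C^\alpha_{\mu\nu}-C^\beta_{\alpha\mu}C^\alpha_{\beta\nu}.
\end{align}
By (i) and (ii) we may replace undifferentiated factors of $g_j$ and $u_j$ in $C$, $Y$ and $N$ by their limits, with errors that tend uniformly to zero. The expression under the divergence is then linear in $U_j$, so the divergence tends to zero as a distribution. The acceleration is
\begin{equation}\label{acc}
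\dot u_j^\alpha=u^\beta\nabla_\beta u^\alpha+u^\beta\nabla_\beta(u_j-u)^\alpha+C^\alpha_{\beta\gamma}u^\beta u^\gamma+o(1).
\end{equation}
Its first term contributes to $q$ an expression linear in $s_j$, which has weak limit zero. What remains of $N$ is a quadratic form in $U_j$. We have to evaluate it on admissible amplitudes.

\subsection{The Effective Energy--Momentum Tensor}

The first two entries of $U_j$ are gradients. An admissible amplitude therefore has the form $(k_\alpha h_{\mu\nu},\,k_\alpha v^\mu,\,s_{\mu\nu})$, and
\begin{equation}\label{C}
C^\alpha_{\mu\nu}=\tfrac12\big(k_\mu h^\alpha{}_\nu+k_\nu h^\alpha{}_\mu-k^\alpha h_{\mu\nu}\big).
\end{equation}
In the spin equation (\ref{spin}) and in (\ref{split}), all terms other than the divergences are bounded. Together with the Frenkel condition this gives
\begin{equation}\label{admissible}
s_{\mu\nu}u^\nu=0,\qquad(k\cdot u)\,s_{\mu\nu}=0,\qquad r_{\mu\nu}=\kappa\,u_{(\mu}\eta_{\nu)},
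\end{equation}
where
\begin{equation}
r_{\mu\nu}=k_\alpha C^\alpha_{\mu\nu}-k_\nu C_\mu,\qquad\eta_\mu=s_{\mu\alpha}k^\alpha .
\end{equation}

In Appendix B we show that, under (\ref{admissible}), neither $r$ nor $N$ changes when $h_{\mu\nu}\to h_{\mu\nu}+2k_{(\mu}X_{\nu)}$. This transformation adds $k^2X_\mu$ to
\begin{equation}
\zeta_\mu=h_{\mu\nu}k^\nu-\tfrac12k_\mu\tr h,
\end{equation}
and (\ref{C}) gives $r_{\mu\nu}=k_{(\mu}\zeta_{\nu)}-\frac12k^2h_{\mu\nu}$. There are three cases.

First, let $k\cdot u\ne0$ and $k^2\ne0$. Then $s_{\mu\nu}=0$ and $r=0$. Choosing $X$ so that $\zeta=0$, we get $h=0$ and hence $N=0$.

Second, let $k^2=0$. Then $k\cdot u\neq0$, so again $s_{\mu\nu}=0$, and $r=0$ forces $\zeta=0$. We choose $X$ so that $h_{\mu\nu}u^\nu=0$. Now $\zeta=0$ makes $h$ transverse and traceless, and Appendix B gives
\begin{equation}\label{Nnull}
N_{\mu\nu}=\tfrac14k_\mu k_\nu\,h_{\alpha\beta}h^{\alpha\beta},\qquad h_{\alpha\beta}h^{\alpha\beta}\ge0 .
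\end{equation}
We call the average of this contribution $\kappa t_{\mu\nu}$. It is the usual energy-momentum tensor of gravitational radiation. It is traceless and positive semi-definite, and it vanishes if $t_{\mu\nu}u^\mu u^\nu=0$.

Third, let $k\cdot u=0$. This is the only case which carries spin. We normalize $k^2=1$ and write
\begin{equation}
\mathbf s=\mathbf s^L+\mathbf s^T,\qquad\mathbf s^L=(\mathbf k\cdot\mathbf s)\,\mathbf k,\qquad s_T=|\mathbf s^T| .
\end{equation}
Choosing $\zeta=0$, we find from (\ref{admissible}) that $h_{\mu\nu}=-2\kappa u_{(\mu}\eta_{\nu)}$. This is the gravitomagnetic field of the spin wave. Appendix B gives
\begin{equation}\label{Nspin}
N_{\mu\nu}=-\frac{\kappa^2}{2}\Big[(\lambda s^2-s_T^2)\,u_\mu u_\nu+s^L_{(\mu}s^T_{\nu)}\Big].
\end{equation}

We now take the limit of (\ref{split}) and reverse the trace. Every sequence of solutions with the properties (i)--(iii) has a limit which obeys
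\begin{equation}\label{averaged}
G_{\mu\nu}[g]=\kappa\Big[(\bar\rho+\bar p+2\rho_s)u_\mu u_\nu+(\bar p+\rho_s)g_{\mu\nu}+\Pi_{\mu\nu}+t_{\mu\nu}\Big],
\end{equation}
where
\begin{equation}\label{rhos}
\rho_s=-\frac\kappa4(\lambda-f)\langle s^2\rangle,\qquad f=\frac{\langle s_T^2\rangle}{\langle s^2\rangle}\in[0,1],\qquad\Pi_{\mu\nu}=-\frac\kappa2\big\langle s^L_{(\mu}s^T_{\nu)}\big\rangle .
\end{equation}
At points with $\langle s^2\rangle=0$ the value of $f$ is immaterial. The tensor $\Pi$ is spatial and traceless.

If the spectrum is invariant under rotations of the spin vector at fixed $k$, it is proportional to $\delta_{il}$. Then $f=2/3$ and $\Pi=0$, whatever the shape of the domains. If $\Pi=0$ and $f\ge\lambda$, the limit obeys the strong energy condition, and the singularity theorems apply to it as they do in General Relativity.

\section{Cosmology with the Derived Average}

\subsection{Friedmann Equations}

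Suppose that the limit is a spatially flat Friedmann metric with scale factor $a(t)$ and $u=\partial_t$, and that $n_j\to n(t)>0$ almost everywhere. Particle conservation gives $n=n_0a^{-3}$. Thus $\bar\rho=\rho=\rho_0a^{-3(1+w)}$ and $\langle s^2\rangle=s^2=s_0^2a^{-6}$, with $s_0=\sigma n_0$. Writing $\rho_g=t_{\mu\nu}u^\mu u^\nu\ge0$ and $H=\dot a/a$, we obtain from (\ref{averaged})
\begin{align}
3H^2&=\kappa\Big[\rho+\rho_g-\frac\kappa4(\lambda-f)s^2\Big],\label{F1}\\
\frac{\ddot a}{a}&=-\frac\kappa6\Big[\rho+3p+2\rho_g-\kappa(\lambda-f)s^2\Big].\label{F2}
\end{align}

If $\rho_g=0$, Eq.~(\ref{F1}) shows that $\rho_s$ is a smooth function of time. Differentiating it and using (\ref{F2}), we get $\dot\rho_s=-6H\rho_s$. Since also $s^2\propto a^{-6}$, the fraction $f$ is constant. Its conservation is therefore a consequence of the equations.

The possible histories are the following.
\begin{itemize}
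\item If $f\ge\lambda$ at all times, then $3H^2\ge\kappa\rho$ and $\ddot a<0$, with or without gravitational radiation. There is no bounce and no accelerated phase, and a maximal expanding solution starts from $a=0$ at a finite time in the past.
\item If $\rho_g=0$ and $f<\lambda$, the right-hand side of (\ref{F1}) has a simple zero at
\begin{equation}\label{amin}
a_{\min}^{3(1-w)}=\frac{\kappa(\lambda-f)s_0^2}{4\rho_0}.
\end{equation}
The maximal solution exists for all times and bounces there. It accelerates while $(a/a_{\min})^{3(1-w)}<4/(1+3w)$. For a given fluid, the density at the bounce is proportional to $(\lambda-f)^{-(1+w)/(1-w)}$.
\end{itemize}

\subsection{Exact Solutions}

We next show that every $f\in[0,1]$ occurs, over the entire history of the universe. Fix $f$, and let $a(t)$ solve (\ref{F1}) and (\ref{F2}) with $\rho_g=0$. Consider
\begin{equation}\label{metric}
ds^2=-dt^2+a^2\big[(dx+W^1dt)^2+(dy+W^2dt)^2+dz^2\big],\qquad u=\partial_t-W^1\partial_x-W^2\partial_y,
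\end{equation}
with $n=n_0a^{-3}$. The functions $W^1,W^2$ and the spin depend on $t$ and $z$, and we set $W^3=0$. The slices are flat and $u$ is their geodesic unit normal, so $q=0$ and particle number is conserved.

We use the frame $e_i=a^{-1}\partial_i$ and the matrices $M_{il}=\partial_lW^i$ and $\mathsf s=(s_{il})$. The shear and the rotation of the frame, $\nabla_ue_l=\Omega_{il}e_i$, are
\begin{equation}
\Sigma=-\tfrac12(M+M^{\sf T}),\qquad\Omega=\tfrac12(M-M^{\sf T}).
\end{equation}
By the Gauss--Codazzi equations, the $uu$, mixed and spatial components of (\ref{einstein}) are
\begin{align}
-3\ddot a/a-\tr\Sigma^2&=\tfrac\kappa2(\rho+3p-\lambda\kappa s^2),\label{uu}\\
\partial_z\Sigma_{i3}&=-\tfrac\kappa2\,\partial_zs_{i3},\label{ui}\\
(\dot H+3H^2)\mathbf 1+\partial_t\Sigma+3H\Sigma+[\Omega,\Sigma]&=\tfrac\kappa2(\rho-p)\mathbf 1+\tfrac\kappa2[\mathsf s,\Sigma].\label{il}
\end{align}
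The spin equation is $\partial_t\mathsf s+3H\mathsf s+[\Omega,\mathsf s]=0$.

We solve (\ref{ui}) by choosing $M_{i3}=\kappa s_{i3}$. With $J_{il}=\epsilon_{il3}$ this gives
\begin{equation}
\tr\Sigma^2=\tfrac12\kappa^2(s_1^2+s_2^2),\qquad\tfrac\kappa2\mathsf s-\Omega=\tfrac\kappa2s_3J .
\end{equation}
The trace of (\ref{il}) follows from (\ref{F1}) and (\ref{F2}). Its trace-free part and the spin equation take the same form,
\begin{equation}
\partial_t(a^3\Sigma)=\tfrac\kappa2s_3[J,a^3\Sigma],\qquad\partial_t(a^3\mathsf s)=\tfrac\kappa2s_3[J,a^3\mathsf s].
\end{equation}
Both matrices thus rotate about the $z$ axis at the same rate, which preserves our choice of $M$. The solution is
\begin{equation}\label{solution}
s_3=\frac{S_L(z)}{a^3},\qquad s_1+is_2=\frac{S_T(z)}{a^3}\exp\Big(-\frac{i\kappa}{2}S_L(z)\int^t\frac{dt'}{a^3}\Big),\qquad W^1+iW^2=i\kappa\int_0^z(s_1+is_2)\,dz',
\end{equation}
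for any real $S_L$ and complex $S_T$. The remaining equation (\ref{uu}) coincides with (\ref{F2}), and $s=\sigma n$ holds, provided that
\begin{equation}\label{moduli}
|S_T|^2=fs_0^2,\qquad S_L^2=(1-f)s_0^2 .
\end{equation}

The result extends to measurable profiles obeying (\ref{moduli}). Indeed, after mollifying such a profile, the only error in (\ref{einstein}) and (\ref{spin}) is an algebraic one in (\ref{uu}). It is bounded and tends to zero almost everywhere. The metric and velocity converge uniformly, while their first derivatives and the spin converge boundedly almost everywhere. The equations therefore pass to the limit as distributions.

On the torus $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, for a positive integer $j$, we take
\begin{equation}\label{layers}
S_T=s_0\sqrt f\,e^{2ijz},\qquad S_L=s_0\sqrt{1-f}\,\operatorname{sgn}(\sin jz).
\end{equation}
In each layer of thickness $\pi/j$ the transverse spin makes one full turn, and $S_L$ alternates between layers. The mean spin therefore vanishes at all times. Moreover, $W$ is periodic, Lipschitz and $O(1/j)$ on compact time intervals. As $j\to\infty$ these solutions satisfy (i)--(iii). They converge to the Friedmann metric, their wave vectors lie along $dz$, and their transverse fraction is $f$. The scale factor is the same for every $j$.

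For $f=0$ we recover the solution of \cite{Kopczynski,Trautman}, with the spin reversed in alternate layers. For $f=1$ the solution is real analytic. After a time-dependent translation it reads
\begin{equation}\label{helix}
\mathbf s=\frac{s_0}{a^3}(\cos2jz,\ \sin2jz,\ 0),\qquad(W^1,W^2)=\frac{\kappa s_0}{2ja^3}(\cos2jz,\ \sin2jz).
\end{equation}
In Einstein--Cartan theory this helix has exactly $a\propto t^{2/(3+3w)}$, for every value of $s_0$.\footnote{The helix is homogeneous, of Bianchi type VII$_0$. Homogeneous models with spin, including this type, were studied in \cite{Tafel,Tsoubelis}, and we claim no priority for this single case.}

If $\lambda\le f$, the flow lines are geodesics of finite past length along which $n$ diverges. For $\lambda\ne0$ so does the curvature scalar $R=\kappa(\rho-3p)+\frac12\lambda\kappa^2s^2$. If $\lambda>f$, the solutions exist for all $t$ with bounded density and shear.

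The bouncing helix, $\lambda>1$, is also causally geodesically complete. Along a causal geodesic the momentum $\mathbf P$ measured by $u$ obeys $d\ln(a|\mathbf P|)/dt=-\Sigma_{il}\hat P^i\hat P^l=O(a^{-3})$. This is integrable because $w<1$. Hence the energy measured by $u$ stays bounded, and the affine parameter is unbounded in both directions.

\subsection{Arbitrary Spin Patterns}

The layered solutions vary in one direction only. Fully three-dimensional patterns can be treated on a single slice, without any assumption about their evolution. Let $\mathbf m=\sum_k\mathbf m_ke^{ik\cdot x}$ be any smooth unit vector field of zero mean on $\mathbb T^3$, and put
\begin{equation}\label{fm}
\boldsymbol\eta_k=\hat k\times\mathbf m_k,\qquad f=\sum_{k\ne0}|\boldsymbol\eta_k|^2 .
\end{equation}
Note that $\sum_k|\mathbf m_k|^2=1$. If the pattern is random, with a law invariant under a common rotation of all spins, then the covariance of each $\mathbf m_k$ is a multiple of the identity. The expectation of $f$ is therefore $2/3$.

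Take a slice with normal $u$, metric $\gamma$ and second fundamental form $\Theta=H\gamma+\Sigma$, where $H$ is constant and $\Sigma$ is traceless. The constraints contained in (\ref{einstein}) are
\begin{equation}\label{constraints}
{}^{(3)}\!R+6H^2-|\Sigma|^2=2\kappa\rho-\tfrac12\lambda\kappa^2s^2,\qquad D_l\big(\Sigma^{il}+\tfrac\kappa2s^{il}\big)=-\kappa q^i .
\end{equation}
The vector $q$, which is orthogonal to the spin, is part of the initial data of a Weyssenhoff fluid.

We solve (\ref{constraints}) by the conformal method \cite{York}. For a constant $\bar n>0$, set $\bar s=\sigma\bar n$ and
\begin{equation}
\tilde s_{il}=\bar s\,\epsilon_{ilm}m_m,\qquad\mathbf Z=i\kappa\bar s\sum_{k\ne0}\frac{\boldsymbol\eta_k}{|k|}e^{ik\cdot x},\qquad A_{il}=\partial_{(i}Z_{l)} .
\end{equation}
Checking each Fourier mode, we find that $A$ is real and traceless, and that
\begin{equation}\label{A}
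\partial_l\big(A_{il}+\tfrac\kappa2\tilde s_{il}\big)=0,\qquad\overline{|A|^2}=\tfrac12\kappa^2f\bar s^2,
\end{equation}
where the long bar is the mean over the torus. Now put
\begin{equation}\label{data}
\gamma=\psi^4\delta,\quad\Sigma^{il}=\psi^{-10}A_{il}(jx),\quad s^{il}=\psi^{-10}\tilde s_{il}(jx),\quad n=\bar n\psi^{-6},\quad q^i=2s^{il}\partial_l\ln\psi .
\end{equation}
Then $s=\sigma n$. The left-hand side of the second constraint is $-2\kappa s^{il}\partial_l\ln\psi$, so this constraint holds for every $\psi>0$.

With $\psi(x)=1+\epsilon\phi(jx)$, $\epsilon=j^{-2}$ and $\phi$ of zero mean, the first constraint becomes an equation on the unit cell,
\begin{equation}\label{lich}
-8\Delta\phi+6H^2\psi^5-\big(|A|^2-\tfrac12\lambda\kappa^2\bar s^2\big)\psi^{-7}-2\kappa\psi^5\rho(\bar n\psi^{-6})=0 .
\end{equation}
At $\epsilon=0$ this is a Poisson equation. By (\ref{A}), it is solvable exactly when $H$ and $\bar n$ satisfy (\ref{main}).

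Let $(H_0,n_0)$ be such a pair. If $H_0\ne0$, we regard $(\phi,H)$ as the unknowns. The derivative of the mean of (\ref{lich}) with respect to $H$ is then $12H_0\ne0$. If $H_0=0$, we use $(\phi,\ln\bar n)$ instead, and the corresponding derivative is $2\kappa(1-w)\rho_0\ne0$. In both cases the linearization at $\epsilon=0$ is an isomorphism onto $C^{0,1/2}$ from the product of $\mathbb R$ and the zero-mean functions in $C^{2,1/2}$. The implicit function theorem and elliptic regularity give smooth exact data for all large $j$, with $\psi\to1$ and $(H,\bar n)\to(H_0,n_0)$.

The second Friedmann equation holds at this instant as well. Let $a^3$ be the volume of the slices obtained by following the normal geodesics. Then $\dot a/a=H$. By the Raychaudhuri equation and (\ref{einstein}), $3\ddot a/a$ is the volume average of
\begin{equation}
-|\Sigma|^2-\tfrac\kappa2(\rho+3p-\lambda\kappa s^2).
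\end{equation}
By (\ref{A}), this converges to (\ref{F2}) with $\rho_g=0$. In particular $\ddot a>0$ for large $j$ when $H_0=0$.

No other choice of nearby data can lower the bounce density. To see this, take any smooth solutions of (\ref{constraints}) with $\partial\gamma_j$, $\Sigma_j$ and $q_j$ bounded and $H_j\to H_0$. Suppose that, uniformly,
\begin{equation}
\gamma_j\to\delta,\qquad n_j\to n_0,\qquad\mathbf s_j-s_0\mathbf m(jx)\to0 .
\end{equation}
Let $A_j=A(jx)$, with $\bar s=s_0$. Subtracting (\ref{A}) from the second constraint shows that $\partial_l(\Sigma_j-A_j+o(1))^{il}$ is bounded. Test this against $j^{-1}\varphi(x)\mathbf Z(jx)$, with $\varphi$ smooth. It follows that $(\Sigma_j-A_j)\cdot A_j$ converges weakly to zero. Since
\begin{equation}
|\Sigma_j|^2\ge|A_j|^2+2(\Sigma_j-A_j)\cdot A_j,
\end{equation}
every weak limit of $|\Sigma_j|^2$ is at least $\frac12\kappa^2fs_0^2$. By the first constraint the functions ${}^{(3)}\!R_j$ are bounded, and any weak limit $\bar R$ satisfies
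\begin{equation}\label{Rbar}
\bar R\ge2\kappa\Big[\rho_0-\frac\kappa4(\lambda-f)s_0^2\Big]-6H_0^2 .
\end{equation}

The three-torus carries no metric of positive scalar curvature \cite{SchoenYau}. The lowest eigenvalue of $-8\Delta_{\gamma_j}+{}^{(3)}\!R_j$ is therefore non-positive, since otherwise its eigenfunction would define a conformal metric with positive scalar curvature. The normalized eigenfunction $\chi_j$ thus obeys $\int(8|D\chi_j|^2+{}^{(3)}\!R_j\chi_j^2)\le0$. These functions are bounded in $H^1$, so a subsequence converges in $L^2$ to some $\chi\ne0$, with $\int\bar R\chi^2\le0$. Combining this with (\ref{Rbar}), we obtain
\begin{equation}\label{inequality}
3H_0^2\ge\kappa\Big[\rho_0-\frac\kappa4(\lambda-f)s_0^2\Big].
\end{equation}

In summary, for every pattern $\mathbf m$, sequences of data of this kind with $H_0=0$ and $n_0>0$ exist if and only if $\lambda>f$. The lowest density at which they exist is the bounce density of (\ref{main}).

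\section{Alternative Lagrangians and Different Averagings}

Since all values of $f$ are attained, the Lagrangians fall into three classes. In the setting of Section V\,A, without gravitational radiation, we have the following.
\begin{itemize}
\item For $\lambda>1$ the universe bounces for every arrangement of the spins.
\item For $0<\lambda\le1$ both a bounce and a singularity occur, with the same fluid, the same $s_0^2$ and zero mean spin. Patterns with the random value $f=2/3$ bounce if and only if $\lambda>2/3$.
\item For $\lambda\le0$ the universe never bounces.
\end{itemize}

Einstein--Cartan theory lies on the boundary between the first two classes. For $f=2/3$ its repulsive term is $\kappa s^2/12$ instead of $\kappa s^2/4$. The bounce density is then three times the customary value for dust and nine times that value for radiation.

The family of \cite{BBN} is written in terms of the torsion $S_{\alpha\beta\gamma}$ and its trace as
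\begin{equation}\label{bfamily}
Q=b_1S_\alpha S^\alpha+b_2S_{\alpha\beta\gamma}S^{\gamma\beta\alpha}+b_3S_{\alpha\beta\gamma}S^{\alpha\beta\gamma}.
\end{equation}
Appendix A gives, for $3b_1+b_2+2b_3\neq0$,
\begin{equation}\label{lambdab}
\lambda=\frac{5b_2-6b_3}{(b_2+2b_3)(b_2-b_3)} .
\end{equation}
The condition $\lambda>1$ defines a non-empty open region of parameters. In the simplified model $b_2=2b_3=2a_1$ we have $\lambda=1/a_1$, and the region is $0<a_1<1$. Thus the enlarged family does achieve something that the Ricci scalar cannot, namely a bounce independent of the arrangement of the spins.

The parity violating term proposed in \cite{BBN} works in the opposite direction. Adding it to the Ricci scalar in Holst's form \cite{Holst}, with Barbero--Immirzi parameter $\beta$, gives $d_{\rm t}=d=1/\beta$ and $\lambda=\beta^2/(1+\beta^2)$. This is the factor known from Dirac fields \cite{PerezRovelli}. The helix is then always singular, and $f=2/3$ gives a bounce only for $\beta^2>2$.

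Our parameter regions differ from those of \cite{BBN} for two reasons. We obtain the energy-momentum tensor from the action (\ref{lagrangian}), whereas it is prescribed there. We also retain the gravitational field of the fluctuations. No prescription for $\langle s_{\mu\alpha}s_\nu{}^\alpha\rangle$, or for any other one-point moment, can reproduce this field. For example, the patterns
\begin{equation}
\mathbf m=(\cos z,\ \sin z,\ 0)\qquad\text{and}\qquad\mathbf m=(\cos x,\ \sin x,\ 0)
\end{equation}
have identical one-point distributions, but $f=1$ and $f=1/2$ respectively. In Einstein--Cartan theory the second admits bounce data in the sense of Section V\,C, and the first does not.

\section{Conclusions and Outlook}

We have replaced the postulated spin average of Einstein--Cartan cosmology by one derived from the field equations, for all non-degenerate Lagrangians quadratic in torsion. The gravitational field of the transverse spin fluctuations carries a positive energy $\kappa\langle s_T^2\rangle/4$, which competes with the torsion term. The condition for a bounce is therefore $\lambda>f$, and exact solutions show that it is sharp for every $f$. In the original theory only longitudinal fluctuations repel, and a non-zero mean square spin does not by itself remove the singularity.

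The scope of these results is as follows. They concern the classical Weyssenhoff fluid, and we have not treated quantum exchange effects in a Dirac gas. The averaged equation (\ref{averaged}) assumes the uniform bounds (i)--(iii). We have constructed solutions with these bounds, over the whole evolution, for layered spins. For general three-dimensional patterns we have solved the constraints and obtained both Friedmann equations at one instant. We have not shown that such data evolve within the same bounds, and we make no claim about the stability of the bounce. It would be interesting to know which values of $f$ are selected when the spins are allowed to relax, since for $0<\lambda\le1$ the answer decides the fate of the singularity.

\section*{Appendix A. Elimination of the contortion}

The three irreducible parts of $K$ are orthogonal. The dual $\star$ is symmetric, satisfies $\star^2=-1$, exchanges the vector and axial parts, and preserves the tensor part.

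Up to a divergence, the full Ricci scalar exceeds $\mathring R$ by $K^\alpha{}_{\mu\alpha}K^{\mu\beta}{}_\beta-K_{\alpha\mu\beta}K^{\mu\beta\alpha}$. The tensor and vector parts have vanishing cyclic sum, so that $K_{\alpha\mu\beta}K^{\mu\beta\alpha}=-\frac12K\cdot K$ for them. For the axial part this contraction is $K\cdot K$. The trace term equals $-\frac32K_{\rm v}\cdot K_{\rm v}$. The sum is (\ref{Q}) with the stated Einstein--Cartan values. The Holst term is the same bilinear form evaluated on $(\star K,K)$, divided by $\beta$, which gives $d_{\rm t}=d=1/\beta$.

The matter Lagrangian depends on $K$ through $\frac12\tau\cdot K$, where $\tau_{\mu\nu\alpha}=s_{\mu\nu}u_\alpha$. The Frenkel condition implies $\tau_{\rm v}=0$, $\tau_{\rm a}\cdot\tau_{\rm a}=\frac13\tau\cdot\tau$ and $s_{\mu\nu}{\star s}^{\mu\nu}=0$. Since $\tau\cdot\tau=-2s^2$, we have
\begin{equation}
\tau_{\rm t}\cdot\tau_{\rm t}=-\tfrac43s^2,\qquad\tau_{\rm a}\cdot\tau_{\rm a}=-\tfrac23s^2,\qquad\tau_{\rm t}\cdot\star\tau_{\rm t}=0 .
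\end{equation}
Variation of $Q/2\kappa+\frac12\tau\cdot K$ gives
\begin{equation}
(c_{\rm t}+d_{\rm t}\star)K_{\rm t}=-\kappa\tau_{\rm t},\qquad c_{\rm a}K_{\rm a}+d\star K_{\rm v}=\tfrac\kappa2\tau_{\rm a},\qquad c_{\rm v}K_{\rm v}+d\star K_{\rm a}=0 .
\end{equation}
Hence
\begin{equation}
K_{\rm t}=-\kappa\,\frac{c_{\rm t}-d_{\rm t}\star}{c_{\rm t}^2+d_{\rm t}^2}\,\tau_{\rm t},\qquad K_{\rm a}=\frac{\kappa c_{\rm v}}{2(c_{\rm a}c_{\rm v}+d^2)}\,\tau_{\rm a}.
\end{equation}
The stationary value is $\frac14\tau\cdot K=\frac14\lambda\kappa s^2$, with $\lambda$ as in (\ref{lambda}).

On the tensor, axial and vector parts of the torsion, the form (\ref{bfamily}) equals $S\cdot S$ multiplied by $b_3+\frac12b_2$, $b_3-b_2$ and $b_3+\frac12b_2+\frac32b_1$ respectively. We divide these by their values at the Einstein--Cartan point $(b_1,b_2,b_3)=(-4,2,1)$ and obtain
\begin{equation}
c_{\rm t}=\tfrac14(b_2+2b_3),\qquad c_{\rm a}=b_2-b_3,\qquad c_{\rm v}=-\tfrac18(3b_1+b_2+2b_3).
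\end{equation}
Substitution in (\ref{lambda}) gives (\ref{lambdab}).

\section*{Appendix B. Evaluation of the quadratic terms}

Under $h_{\mu\nu}\to h_{\mu\nu}+2k_{(\mu}X_{\nu)}$, the amplitude (\ref{C}) changes by $X^\alpha k_\mu k_\nu$, which leaves $r$ unchanged. For a symmetric tensor $T$ define
\begin{equation}
\mathcal D(T)_{\mu\nu}=(k\cdot X)T_{\mu\nu}-2k_{(\mu}T_{\nu)\beta}X^\beta .
\end{equation}
The change of $B$ is $\mathcal D(k_\alpha Y^\alpha)$. In the change of $E$, the terms quadratic in $X$ cancel. In the linear terms we insert $C_\mu=\frac12k_\mu\tr h$ and $k_\alpha C^\alpha_{\mu\nu}=r_{\mu\nu}+\frac12k_\mu k_\nu\tr h$. The terms with $\tr h$ cancel, and $\mathcal D(r)$ remains. Since $r=\kappa k_\alpha Y^\alpha$ by (\ref{admissible}), the combination $\kappa B-E$ is invariant.

By (\ref{acc}) and $(k\cdot u)s_{\mu\nu}=0$, the quadratic part of $q_\nu$ is $-\frac12\eta_\nu h_{\alpha\beta}u^\alpha u^\beta$. Its change is proportional to $(k\cdot u)\eta_\nu=0$. Thus $N$ is invariant.

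For transverse traceless $h$ we have $C_\mu=0$, and (\ref{C}) gives
\begin{equation}\label{E}
E_{\mu\nu}=-\tfrac14k_\mu k_\nu h_{\alpha\beta}h^{\alpha\beta}+\tfrac12k^2h_{\mu\alpha}h^\alpha{}_\nu .
\end{equation}
For $k^2=0$ and $s_{\mu\nu}=0$ this proves (\ref{Nnull}).

Now let $k\cdot u=0$, $k^2=1$ and $h_{\mu\nu}=-2\kappa u_{(\mu}\eta_{\nu)}$. The vector $\boldsymbol\eta=\mathbf k\times\mathbf s$ is orthogonal to $k$ and $u$, and $\eta^2=s_T^2$. Hence $h$ is transverse and traceless, and $h_{\alpha\beta}u^\alpha u^\beta=0$, so that $q$ does not contribute. From $h_{\mu\alpha}h^\alpha{}_\nu=\kappa^2(s_T^2u_\mu u_\nu-\eta_\mu\eta_\nu)$ and (\ref{E}) we get
\begin{equation}
E_{\mu\nu}=\frac{\kappa^2}{2}\big[s_T^2(u_\mu u_\nu+k_\mu k_\nu)-\eta_\mu\eta_\nu\big].
\end{equation}

The tensor $B_{\mu\nu}$ is the symmetric part of $-u^\beta C_{\beta\alpha\mu}s_\nu{}^\alpha-C_{\beta\alpha\mu}s^{\beta\alpha}u_\nu$, where the first index of $C$ has been lowered. The required contractions are
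\begin{equation}
u^\beta C_{\beta\alpha\mu}=\kappa k_{(\alpha}\eta_{\mu)},\qquad C_{\beta\alpha\mu}s^{\beta\alpha}=-\kappa s_T^2u_\mu,\qquad s_{\nu\alpha}\eta^\alpha=(\mathbf k\cdot\mathbf s)\,s^T_\nu-s_T^2k_\nu .
\end{equation}
They give
\begin{equation}
B_{\mu\nu}=\kappa s_T^2u_\mu u_\nu+\frac\kappa2\big[s_T^2k_\mu k_\nu-\eta_\mu\eta_\nu-s^L_{(\mu}s^T_{\nu)}\big].
\end{equation}
Therefore $\kappa B_{\mu\nu}-E_{\mu\nu}=\frac12\kappa^2\big[s_T^2u_\mu u_\nu-s^L_{(\mu}s^T_{\nu)}\big]$. Inserting this in (\ref{N}) proves (\ref{Nspin}).

\end{document}
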